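\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\mc}{\mathcal}
\newcommand{\fl}{\mathfrak l}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Fr}{\mathrm{Frob}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rb}{\bar\rho}
\newcommand{\Ub}{\overline{\mathcal U}}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}

\title[Fundamental Fourier coefficients mod $\ell$]{On the density of fundamental Fourier coefficients of Siegel modular forms mod $\ell$}
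\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the square-free discriminants at which a Siegel modular form of odd degree $n\ge5$ has a non-zero Fourier coefficient mod $\ell$. We assume one incongruence between two coefficients in a suitable genus, and obtain at least $x\exp(-(\log\log\log x)^{C})$ such discriminants up to $x$. Under the generalised Riemann hypothesis we obtain almost every odd square-free discriminant in the same square class mod $\ell$. For cusp forms of weight at least $(n+3)/2$ and degree $n\not\equiv7\bmod8$, the assumption holds in both square classes for all large $\ell$. For these forms the lower bound $x/(\log x)^\beta$ of B\"ocherer--Das is thus replaced, under GRH, by an asymptotic formula $cx$.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns how often a Siegel modular form has a non-zero `fundamental' Fourier coefficient mod $\ell$. Over $\mathbf C$, the existence of non-zero coefficients of odd square-free discriminant is due to Saha \cite{saha} in degree two and to B\"ocherer--Das \cite{bd22} in higher degrees. For recent quantitative results see Das--Sarkar \cite{ds}.

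Modulo $\ell$, elliptic modular forms of integral weight are lacunary. By Serre \cite{se76} and Bella\"iche--Soundararajan \cite{bs}, a non-constant form has asymptotically $cx(\log\log x)^h/(\log x)^\alpha$ non-zero coefficients up to $x$, with $\alpha>0$.

Now let $F$ be a Siegel modular form of level one, odd degree $n$ and weight $k$, with coefficients in the ring of integers of a number field, and let $\fl$ be a prime of that field above $\ell$. Let $\Pi(x)$ be the set of odd square-free $D\le x$, prime to $\ell$, such that $a_F(T)\not\equiv0\bmod\fl$ for some $T$ with $\frac12\det(2T)=D$. For $k\ge(n+3)/2$ and $\ell$ large in terms of $F$, B\"ocherer--Das \cite{bd20} proved a lower bound of the shape
\begin{equation}\label{old}
\#\Pi(x)\gg x/(\log x)^{\beta},\qquad 0<\beta\le3/4 .
\end{equation}
They read these coefficients off one theta component of one Fourier--Jacobi coefficient of $F$. That component is an elliptic modular form, so any fixed number of them yields only a set of density zero. We ask whether $\Pi(x)$ itself is so sparse.

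Here are our results in the setting of \eqref{old}. Let $F\ne0$ be a cusp form of odd degree $n\ge5$ and weight $k\ge(n+3)/2$. If $n\equiv7\bmod8$, assume that $F$ has one non-zero fundamental coefficient whose quadratic form is non-split at some prime (see section~\ref{prelim}). Then for all but finitely many $\fl$ we prove unconditionally that
\begin{equation}\label{new1}
\#\Pi(x)\gg x\exp\bigl(-(\log\log\log x)^{C}\bigr),
\end{equation}
and, under the Riemann hypothesis for Dedekind zeta functions (GRH), that
\begin{equation}\label{new2}
\#\Pi(x)\sim\frac4{\pi^2}\cdot\frac{\ell}{\ell+1}\,x .
\end{equation}
This is Corollary~\ref{cusp}. The right side of \eqref{new2} counts \emph{all} odd square-free integers prime to $\ell$, so the result is best possible.

The main result, Theorem~\ref{main}, applies to any given $\ell\ge5$ and does not require $F$ to be cuspidal. Its hypothesis is a single incongruence between two coefficients in one genus. Some hypothesis is needed, because an $\ell$-th power has no fundamental coefficient mod $\fl$.

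The idea is to let the Fourier--Jacobi index depend on $D$. Almost every $D$ factors as $D_1E$, where $D_1$ is tiny and all prime factors of $E$ exceed a high power of $D_1$. We absorb $D_1$ into the index, and are left with the $E$-th coefficients of elliptic forms of level $D_1^{O(1)}$. If their Galois representations have huge image, then few primes have trace zero, and $E$ should avoid them.

In the first half of the paper (section~\ref{ellsec}) we make this last step uniform in the level. The Galois groups may be exponentially large in the level, so even under GRH the Chebotarev theorem says nothing about the smaller prime factors of $E$. However, primes of trace zero have residue degree two in the projective field, and the explicit formula controls such primes in terms of the root discriminant alone. This is the mechanism of Ihara's inequality \cite{ih}. We also need an absolute lower bound for the density of non-zero coefficients at primes, for forms that are not eigenforms. In fixed level, such bounds are due to Bella\"iche \cite{be}.

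In the second half (section~\ref{siegelsec}) we construct the indices. The passage to theta components follows \cite{bd20,bd22}. Strong approximation, used as in Ihara's lemma for definite groups \cite{dt}, lets us prescribe their local types. A cuspidal type at one prime then forces large image, as with the good dihedral primes of Khare--Wintenberger \cite{kw}.

We have not been able to remove GRH from \eqref{new2}. The method does not cover $n=3$ or even $n$; see Remark~\ref{limits}.

\section{Setting and notation}\label{prelim}

Throughout, $\ell\ge5$, $n\ge5$ is odd, $m=n-1$ and $\kappa=k-m/2$. We extend $\fl$ to the ring of all algebraic integers and write $\F$ for its residue field, an algebraic closure of $\F_\ell$. Constants may depend on $F$ and $\ell$, and $x$ is large. For odd $d$ we put $d^*=(-1)^{(d-1)/2}d$.

\subsection*{Lattices}
Our lattices are even and positive definite, with $Q(v)=(v,v)/2$. For $L$ of rank $n$ with Gram matrix $2T$, put $D(L)=\frac12\det L$ and $a(L)=a_F(T)$. This is well defined because $k$ is even when $n$ is odd and $F\neq0$.

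Call $L$, and its genus, \emph{fundamental} if $D(L)$ is odd and square-free. If an odd prime $p$ divides $D(L)$ exactly once, then $L_p=U\perp\Z_py$ with $U$ unimodular of rank $m$. We call $L$ \emph{split} or \emph{non-split} at $p$ according as $(-1)^{m/2}\det U$ is a square or not. Fundamental lattices are maximal, so a fundamental genus is determined by $D$ and its set of non-split primes \cite{om}.

\subsection*{Elliptic forms}
For $g$ of weight $\kappa$ on $\Gamma(N)$, with $\ell\nmid N$, write $g=\sum_jc(g,j)e(j\tau/N)$. The operators $T_j$ and $\langle t\rangle$ are defined through $g(N\tau)$, a form on $\Gamma_0(N^2)\cap\Gamma_1(N)$. Thus $c(g,j)=c(T_jg,1)$ for $(j,N)=1$.

On forms mod $\ell$ there is a function $\mathbf t$ on a finite quotient of $G_\Q$, unramified outside $N\ell$, with $\mathbf t(\Fr_p)=T_p$ and
\begin{equation}\label{trace}
\mathbf t(\sigma)\mathbf t(\sigma')=\mathbf t(\sigma\sigma')+\det(\sigma')\mathbf t(\sigma\sigma'^{-1}),\qquad \det(\Fr_p)=p^{\kappa-1}\langle p\rangle
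\end{equation}
(see \cite{bs}). We also use the following standard facts on forms mod $\ell$ (see \cite{ka,gr}).
\begin{itemize}
\item The groups $\SL_2(\Q_p)$, $p\ne\ell$, act on the forms of all levels prime to $\ell$, and these actions commute. Upper unipotent matrices act diagonally on Fourier expansions.
\item Non-zero forms whose weights are distinct mod $\ell-1$ are linearly independent.
\item The operator $\theta\colon c(g,j)\mapsto jc(g,j)$ raises the weight by $\ell+1$ and commutes with $\SL_2(\Z/N)$. It raises a filtration prime to $\ell$ by exactly $\ell+1$.
\end{itemize}

\subsection*{Theta components}
Let $S$ have rank $m$ and odd determinant, so that $(-1)^{m/2}\det S\equiv1\bmod4$. Assume that the exponent $N$ of $A=S^*/S$ is square-free and prime to $\ell$. For $\mu\in A$ and $\xi>0$ with $\xi+Q(\mu)\in\Z$, put
\[
L(S,\mu,\xi)=S+\Z(\mu+z),\qquad z\perp S,\quad Q(z)=\xi .
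\]
This lattice has $D=\xi\det S$. The theta components of the Fourier--Jacobi coefficient of index $S$ are
\[
h_\mu(\tau)=\text{const}+\sum_{\xi>0}a(L(S,\mu,\xi))e(\xi\tau)\in M_\kappa(\Gamma(N)).
\]
The map $\Phi\colon e_\mu\mapsto h_\mu$ is $\SL_2(\Z/N)$-equivariant for the Weil representation on $\mathbf C[A]=\bigotimes_p\mathbf C[A_p]$ (see \cite{zi}), and likewise over $\F$. On $\mathbf C[A_p]$ the unipotent group acts on $e_\mu$ by the character attached to $-Q(\mu)$, the torus acts by $e_\mu\mapsto\leg t{|A_p|}e_{t\mu}$, and the whole action commutes with $\mathrm O(A_p)$.

We need two cases. For the representations of $\SL_2(\F_p)$ and their reductions, see \cite[Ch.~5 and 9]{bo}.
\begin{itemize}
\item[(W1)] Let $|A_p|=p$. The even and odd parts of $\mathbf C[A_p]$ are irreducible and remain so mod $\ell$. They are constituents of the principal series and of the cuspidal representation attached to a character $\eta$ of order $2$. Each contains the unipotent characters attached to all $\mu\ne0$.
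\item[(W2)] Let $A_p$ be a plane. Then $\mathrm{SO}(A_p)$ is cyclic, of order $p-1$ if $A_p$ is hyperbolic and $p+1$ if it is anisotropic. For a character $\eta$ with $\eta^2\ne1$, the $\eta$-eigenspace is the irreducible principal series, respectively cuspidal, representation attached to $\eta$. It contains every non-trivial unipotent character. It remains irreducible mod $\ell$ if the prime-to-$\ell$ part of the order of $\eta$ exceeds $2$.
\end{itemize}

\section{Elliptic modular forms}\label{ellsec}

In this section $N\ge3$ is odd, square-free and prime to $\ell$. Let $\mc U$ be a finite set of cusp forms on $\Gamma(N)$ with $\fl$-integral coefficients, of a fixed weight at least $2$. Let $\Ub$ be the $\F$-span of their reductions.

Let $\mathbf T$ be the ring generated by the $T_p$ and $\langle p\rangle$, $p\nmid N\ell$, acting on the Hecke module generated by $\mc U$. Its $\Z$-rank is $O(N^3)$. The semisimple Galois representations attached to the homomorphisms $\mathbf T\to\F$ are the \emph{residual representations} of $\mc U$. We call $\mc U$ \emph{large} if each of them has projective image $\PSL_2(\F_s)$ or $\PGL_2(\F_s)$ for some power $s\ge11$ of $\ell$. We call $s$ the \emph{size} of the representation.

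Assume that $\mc U$ is large, and put $\mc A=\mathbf T\otimes\F$. By \cite{ca94} there is a representation $\rho\colon G_\Q\to\GL_2(\mathbf T/\ell\mathbf T)\subset\GL_2(\mc A)$ with $\tr\rho(\Fr_p)=T_p$. Its image has order at most $\exp(O(N^3))$. Each $g\in\Ub$ gives a linear form $\lambda_g(T)=c(Tg,1)$ on $\mc A$.

\subsection{Non-vanishing, the algebraic part}

Put $K=\Q(\zeta_{N\ell})$ and $H=\rho(G_K)\subset\SL_2(\mc A)$. Let $\overline H$ be the image of $H$ modulo the radical of $\mc A$. Let $\mc B\subset\mc A$ be the $\F$-algebra generated by $\tr H$, and $J$ its radical.

\begin{lem}\label{image}
(a) $\overline H$ is a product of groups $\SL_2(\F_s)$. On $\overline H$, each residual representation is a Frobenius twist of the standard representation of one factor.

(b) $H$ is perfect.

(c) After conjugating $\rho$, the $\F$-span of $H$ is $M_2(\mc B)$.

(d) Let $H_i=H\cap(1+M_2(J^i))$ for $i\ge1$. The elements $h-1$, $h\in H_i$, span $\mathfrak{sl}_2\otimes J^i/J^{i+1}$.
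\end{lem}

\begin{proof}
(a) Every quadratic field unramified outside $N\ell$ lies in $K$. So each residual representation maps $G_K$ onto a conjugate of $\SL_2(\F_s)$.

Suppose two of them cut out the same simple quotient of $G_K$. After a Frobenius twist and a conjugation, they agree projectively on $G_K$. They then agree projectively on $G_\Q$, since $G_K$ is normal and $\PSL_2(\F_s)$ has trivial centraliser in $\PGL_2(\F)$. So they differ by a character $\chi$ unramified outside $N\ell$, with $\chi^2=1$ on $G_K$. As $\Q(\zeta_{(N\ell)^i})/K$ has odd degree for every $i$, we get $\chi=1$ on $G_K$.

Thus $\overline H$ embeds in $\prod\SL_2(\F_s)$, with one factor for each simple quotient. It surjects onto $\prod\PSL_2(\F_s)$, so it contains the commutator subgroup, which is everything.

(b) The kernel of $H\to\overline H$ is filtered by submodules of sums of the adjoint representations $\mathrm{ad}^0\rb$. These have no trivial composition factor, and $\overline H$ is perfect.

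(c) By Carayol's descent to the ring of traces \cite{ca94}, we may assume $H\subset\SL_2(\mc B)$. The span of $H$ is a $\mc B$-algebra, because $h+h^{-1}=\tr h$. It surjects onto $M_2(\mc B/J)$ by irreducibility. Now apply Nakayama's lemma.

(d) Distinct primitive idempotents $e$ of $\mc B$ give distinct representations $\rb_e$ of $\overline H$. By (a), the $\mathrm{ad}^0\rb_e$ are irreducible and pairwise non-isomorphic. So the span in question has the form $\bigoplus_e\mathfrak{sl}_2\otimes V_{i,e}$, with $V_{i,e}\subset e(J^i/J^{i+1})$.

If some $V_{1,e}$ were a proper subspace, there would be a surjection $\mc B\to\F[\epsilon]/(\epsilon^2)$ killing $H_1$. This gives a deformation of $\rb_e$ as a representation of $\overline H$. But $H^1(\overline H,\mathrm{ad}^0\rb_e)=0$: for $\SL_2(\F_s)$ with $s\ne5$ odd this is \cite[Lemma~2.48]{ddt}, and the other factors are perfect and act trivially. So all traces of the deformation lie in $\F$, contradicting surjectivity. This proves the case $i=1$. The other cases follow by taking commutators, since $[\mathfrak{sl}_2,\mathfrak{sl}_2]=\mathfrak{sl}_2$.
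\end{proof}

Call a prime $p\nmid N\ell$ \emph{bad} for $\rb$ if $\tr\rb(\Fr_p)=0$. The \emph{class} of $\sigma\in G_\Q$ is its image in $\mathrm{Gal}(K/\Q)=(\Z/N\ell)^\times$.

\begin{prop}\label{fifth}
Let $g\in\Ub$ and $b\in(\Z/N\ell)^\times$, and suppose $c(g,j)\ne0$ for some $j\equiv b$. Then some residual representation $\rb$ has the following property. If $E$ is square-free, prime to $N\ell$ and free of primes bad for $\rb$, then
\begin{equation}\label{fn}
\sigma\longmapsto\lambda_g(T_E\tr\rho(\sigma))
\end{equation}
is non-zero on at least one fifth of the elements of class $b/E$.
\end{prop}

The value of \eqref{fn} at $\Fr_P$, for a prime $P\nmid N\ell E$, is $c(g,EP)$.

\begin{proof}
Each $\rho(\sigma)$ normalises $M_2(\mc B)$. By Skolem--Noether it has the form $zu$ with $z\in\mc A^\times$ and $u\in\GL_2(\mc B)$. So the traces of the elements of class $t$ span a module $\mc B_t=z_t\mc B$ with $z_t\in\mc A^\times$. We have $\mc B_t\mc B_{t'}=\mc B_{tt'}$, and $\det\rho(\sigma)\in\mc B_{t^2}$ for $\sigma$ of class $t$. The Hecke relations now give $T_j\in\mc B_j$ for all $j$ prime to $N\ell$.

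Hence $\lambda_g$ is non-zero on $z_b\mc B_0$ for some local factor $\mc B_0$ of $\mc B$. Let $\rb$ belong to a maximal ideal of $\mc A$ above that of $\mc B_0$. For $E$ as in the statement, $T_E/z_E$ is a unit in $\mc B_0$, and so $T_E\mc B_{b/E}\supset z_b\mc B_0$. Fix $\sigma$ of class $b/E$. Then
\[
\Lambda(X)=\lambda_g\bigl(T_E\tr(\rho(\sigma)X)\bigr)
\]
is a non-zero linear form on $M_2(\mc B)$. We show that any such form is non-zero on a fifth of $H$.

Suppose first that $\Lambda$ kills $M_2(J)$. By Lemma~\ref{image}(a), $\overline H=\SL_2(\mc R)$ with $\mc R$ a product of finite fields, and $\Lambda|_{\overline H}$ is the restriction of an additive map on $M_2(\mc R)$. Fix $h\in\overline H$ and consider
\[
(t_1,\dots,t_4)\longmapsto\Lambda\left(h\begin{pmatrix}1&t_1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\t_2&1\end{pmatrix}\begin{pmatrix}1&t_3\\0&1\end{pmatrix}\begin{pmatrix}1&0\\t_4&1\end{pmatrix}\right).
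\]
These products exhaust $\overline H$, so the function is not identically zero. It is $\F_\ell$-affine in each variable, so it is non-zero on a proportion at least $(1-1/\ell)^4>2/5$ of $\mc R^4$. Averaging over $h$ shows that $\Lambda$ is non-zero on at least $2/5$ of $H$.

In the remaining case, let $i\ge1$ be maximal with $\Lambda(M_2(J^i))\ne0$. By Lemma~\ref{image}(d) there is $h_0\in H_i$ such that the form $\Lambda'(X)=\Lambda(X(h_0-1))$ is non-zero. It kills $M_2(J)$, so $\Lambda(hh_0)\ne\Lambda(h)$ for at least $2/5$ of the $h\in H$. For each such $h$, one of the two values is non-zero.
\end{proof}

\subsection{Non-vanishing, the analytic part}

The next lemma requires no upper bound on $s$.

\begin{lem}\label{ihara}
Assume GRH. Let $\rb$ be a residual representation of size $s$, tamely ramified at the primes dividing $N$. For $N\le Z\le x$,
\[
\sum_{Z<p\le x,\ p\ \mathrm{bad}}\frac1p\ll_\ell\frac{\log N}{\log Z}+\frac{\log\log x}{s}.
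\]
\end{lem}

\begin{proof}
Let $M$ be the field cut out by the projective representation. Its degree is $\nu\ge(s^3-s)/2$. At a bad prime, Frobenius has order $2$ in $\mathrm{Gal}(M/\Q)$.

We bound the discriminant as in \cite{ta}. The wild inertia group at $\ell$ is elementary abelian. Over a local field with absolute ramification index $e$, a character of order $\ell$ has conductor exponent at most $1+e\ell/(\ell-1)$. By the conductor--discriminant formula, the different of $M$ therefore has $\ell$-adic valuation less than $4$. At $p\mid N$ its valuation is less than $1$. Thus $\log|d_M|\ll_\ell\nu\log N$.

Under GRH, the explicit formula \cite{po,od} for the positive definite function $f(t)=\max(0,1-|t|/T)$, $T\ge1$, gives
\[
2\sum_{\mathfrak p}\frac{\log\mathrm N\mathfrak p}{\mathrm N\mathfrak p^{1/2}}f(\log\mathrm N\mathfrak p)\le\log|d_M|+O(\nu)+4\int_0^\infty f(t)\cosh(t/2)\,dt .
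\]
Here the non-negative contributions of the zeros and of higher prime powers have been dropped. Take $T=2\log\nu$, so that the integral is $O(\nu)$. A bad $p$ lies under $\nu/2$ primes of norm $p^2$, and $f(2\log p)\gg1$ for $p\le s^{5/2}$. Dividing by $\nu$, we obtain
\begin{equation}\label{small}
\sum_{p\le s^{5/2},\ p\ \mathrm{bad}}\frac{\log p}p\ll_\ell\log N .
\end{equation}
This handles the range $Z<p\le s^{5/2}$.

For larger $p$, let $M'\subset M$ be the field of degree $s(s+1)/2$ attached to the action on unordered pairs of points of $\mathbf P^1(\F_s)$. An involution fixes at least $(s-1)/2$ pairs, so a bad $p$ lies under at least that many primes of degree one in $M'$. Under GRH, $M'$ has $\ll y/\log y+s^2\sqrt y\log(Ny)$ primes of norm at most $y$ \cite{lo}. Hence for $y\ge\max(Z,s^{5/2})$ the number of bad $p\le y$ is
\[
\ll\frac y{s\log y}+y^{9/10}\log y .
\]
Partial summation completes the proof.
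\end{proof}

\subsection{Quantitative results: elliptic modular forms}

Call an integer $Z$-\emph{rough} if it has no prime factor $\le Z$. Write $P^+$ for the largest prime factor. We use the bound $\log|d_\Omega|\le[\Omega:\Q](\log[\Omega:\Q]+\sum_{p\mid d_\Omega}\log p)$ for Galois fields $\Omega$ \cite{se81}.

\begin{prop}\label{ellgrh}
Assume GRH, and fix $R\ge1$ and $0<\delta<1/4$. Let $d_1,\dots,d_R$ be distinct primes not dividing $D_1$, and let $\mc U_i$ be large of level $N_i=D_1d_i$. Suppose the following, for some signs $\epsilon_0,\dots,\epsilon_R$.
\begin{itemize}
\item[(i)] Each residual representation of $\mc U_i$ is tame at the primes dividing $N_i$, is projectively ramified at $d_i$, and has size at least $(\log\log x)^2-1$.
\item[(ii)] Each unit class $b\bmod N_i\ell$ with $\leg b\ell=\epsilon_0$ and $\leg b{d_i}=\epsilon_i$ contains a $j$ with $c(g,j)\ne0$ for some $g\in\Ub_i$.
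\end{itemize}
Let $\ell\max N_i\le Z\le(\log x)^{1/4}$ and $\sqrt x\le y\le x$. Consider the $Z$-rough square-free $E\le y$ with $\leg E\ell=\epsilon_0$ and $P^+(E)>x^\delta$. The number of them with $c(g,E)=0$ for all $i$ and all $g\in\Ub_i$ is
\[
\ll_\ell\frac y{\log Z}\left(\Bigl(\frac9{10}\Bigr)^R+R\,\frac{\log\max N_i}{\log Z}+o(1)\right),
\]
where the $o(1)$ is uniform as $x\to\infty$.
\end{prop}

\begin{proof}
Call the classes in (ii) admissible. For each, fix a form $g_{i,b}$ and a representation $\rb_{i,b}$ as in Proposition~\ref{fifth}. Write $E=E'P$ with $P=P^+(E)$.

First discard those $E$ which, for some $i$, lie in an admissible class $b$ and have a prime $p\mid E'$ that is bad for $\rb_{i,b}$. Here $y/p\ge x^\delta$. By the sieve of Eratosthenes, given $i$, $b$ and $p$ there are $\ll y/(p\,\varphi(N_i\ell)\log Z)$ such $E$. Summing with Lemma~\ref{ihara} gives the last two terms of the bound.

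Let $K'$ be the cyclotomic field of conductor $\ell D_1d_1\cdots d_R$, and let $\Omega$ be its compositum with the fields cut out by $\rho_1,\dots,\rho_R$. Since $H_i$ is perfect, $G_{K'}$ surjects onto it. For $i\ne i'$, the groups $H_i$ and $H_{i'}$ share no simple quotient of $G_{K'}$. Otherwise, as in Lemma~\ref{image}(a), two residual representations would agree projectively up to a Frobenius twist, although just one of them is projectively ramified at $d_i$. By Goursat's lemma, $\mathrm{Gal}(\Omega/K')=\prod H_i$.

Fix $E'$. On each coset of $\prod H_i$, the functions \eqref{fn} for different $i$ are independent. Given $\leg E\ell=\epsilon_0$, the classes $E'P\bmod N_i\ell$ are admissible with probability $1/2$, independently of one another. So if $E'P$ was not discarded and all its coefficients vanish, Proposition~\ref{fifth} confines $\Fr_P$ to a conjugation-invariant set of density at most $(1-\frac12\cdot\frac15)^R$.

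We have $[\Omega:\Q]\le\exp(O(RZ^3))=x^{o(1)}$. By the Chebotarev theorem under GRH \cite{lo}, the number of such $P$ is at most $(9/10)^R$ times the number of all primes in its range, plus $O((y/E')^{1/2}x^{o(1)})$. Summed over $E'\le yx^{-\delta}$, the main terms give $\ll(9/10)^Ry/\log Z$, and the errors give $yx^{-\delta/2+o(1)}$.
\end{proof}

\begin{prop}\label{elluncond}
Let $\mc U$ be large of level $N\le(\log\log x)^{1/6}$, with all sizes at least $\log\log x$. Let $g$ and $b$ be as in Proposition~\ref{fifth}. For $\sqrt x\le y\le x$, there are at least $y\exp(-O(N^3))$ odd square-free $E\le y$ with $E\equiv b\bmod N\ell$ and $c(g,E)\ne0$.
\end{prop}

\begin{proof}
Apply the unconditional Chebotarev theorem, with Stark's bound for the exceptional zero \cite[Theorems~1.3 and 1.4]{lo}, to the compositum of $K$ and the field cut out by $\rho$. It gives the expected counts, within a factor $2$, from some point $Z=\exp\exp(O(N^3))$ on. We may assume $Z\ge N\ell$.

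Take $\rb$ from Proposition~\ref{fifth}. Involutions have density $O(1/s)$ in its projective image, so $\sum1/p=O(1)$ over the bad primes in $(Z,x]$. Let $\mc P$ be the set of the other primes in $(Z,y^{1/20}]$. Give each square-free product $E'$ of primes in $\mc P$ the weight $1/E'$. The mean of $\log E'$ is at most $(\frac1{20}+o(1))\log y$, so Markov's inequality gives
\[
\sum_{E'\le y^{1/4}}\frac1{E'}\ge\frac12\prod_{p\in\mc P}\Bigl(1+\frac1p\Bigr)\gg\frac{\log y}{\log Z}.
\]
For each such $E'$, Proposition~\ref{fifth} provides $\gg y/(NE'\log y)$ primes $P\in(\sqrt y,y/E']$ with $E'P\equiv b$ and $c(g,E'P)\ne0$. The total is $\gg y/(N\log Z)$.
\end{proof}

\section{Siegel modular forms}\label{siegelsec}

Call a genus \emph{active} if $a(L)\bmod\fl$ is not constant on it. In particular, an active genus carries a non-zero coefficient mod $\fl$. For a sign $\epsilon$, our hypothesis is the following.
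\begin{itemize}
\item[$(\mathrm H_\epsilon)$] There is an active fundamental genus whose discriminant $D_0$ satisfies $\leg{D_0}\ell=\epsilon$, and which is non-split at a prime $q_0$ with $\leg{q_0}\ell=1$.
\end{itemize}
For $\ell>2k$ the conditions on the two symbols can be dropped, provided $\ell\nmid D_0$; see Lemma~\ref{primes}(b).

\subsection{Choosing the Fourier--Jacobi index}

Let $L$ have rank $n$, and let $p$ be odd with $p^2\nmid D(L)$. Write
\[
L_p=U'\perp\langle e,f\rangle\perp\langle y\rangle .
\]
Here $U'$ is unimodular, $e,f$ is a hyperbolic pair, and the last summand, with $\mathrm{ord}_pQ(y)=1$, is present only if $p\mid D(L)$. For a unit $u$, put $v_p=e+puf$ and $v_p^-=e-puf$. Then
\[
S_p=L_p\cap v_p^\perp=U'\perp\langle v_p^-\rangle\perp\langle y\rangle ,
\]
and the glue vector $\mu_p=-v_p^-/2pu$ has $\mathrm{ord}_pQ(\mu_p)=-1$.

A \emph{local datum} consists of such a $v_p$, an isometry $\gamma_p$ of $S_p$, extended so as to fix $v_p$, and an operator $\Delta_p$. There are two kinds.
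\begin{itemize}
\item[(I)] If $p\nmid D(L)$, then $\gamma_p$ is the reflection in $v_p^-$, and $\Delta_p$ is $1+\gamma_p$ or $1-\gamma_p$.
\item[(II)] If $p\mid D(L)$, then $A_p$ is a plane, which we can make hyperbolic or anisotropic by the choice of $u$. Here $\gamma_p$ is a rotation of $\langle v_p^-,y\rangle$ lifting a non-trivial element of $\mathrm{SO}(A_p)$, and $\Delta_p=1-\gamma_p$.
\end{itemize}
In both cases $\gamma_pL_p\ne L_p$ and $pL_p\subset\gamma_pL_p\subset p^{-1}L_p$. Applying $\gamma_p$ at $p$ turns $L(S,\mu,\xi)$ into $L(S,\gamma_p\mu,\xi)$, so these two lattices lie in one genus.

\begin{prop}\label{index}
Let $L$ lie in an active genus, with $L^*/L$ cyclic. Let $\Sigma$ be a finite set of odd primes $p\ne\ell$ with $p^2\nmid D(L)$, each with a local datum. Put $M=6\ell D(L)\prod_{p\in\Sigma}p$, and let $R\ge1$.

Then there are a lattice $L'$ in the genus and $R$ distinct primes $d\nmid M$, with $d\le M^{C(R)}$, with the following property. For each $d$ we can write $L'=L(S,\mu,\xi)$, where $S$ realises the local data, $\mu_d\ne0$,
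\[
\det S=d\prod_{\mathrm{(I)}}p\prod_{\mathrm{(II)}}p^2,
\]
and the coefficient of $e(\xi\tau)$ in $\Phi(\prod_{p\in\Sigma}\Delta_p\,e_\mu)$ is non-zero mod $\fl$.
\end{prop}

\begin{proof}
\emph{Choice of $L'$.} Let $V=L\otimes\Q$, let $G=\mathrm O(V)(\mathbf A_f)$, and let $G'$ and $G'_p$ be the images of the adelic and local spin groups. Let $\mc C$ be the space of smooth $\F$-valued functions on $\mathrm O(V)(\Q)\backslash G$, with $G$ acting by right translation. Let $\mc C_0$ be the subspace of $G'$-invariants. As $n\ge5$, each $V_p$ is isotropic. By strong approximation, a function invariant under one $G'_p$ therefore lies in $\mc C_0$.

Put $\phi(g)=a(gL)$. Each $L_p$ has a unimodular summand of rank $m$, so its spinor norms contain the units, and the genus is a single spinor genus \cite[\S102]{om}. Since the genus is active, $\phi\notin\mc C_0$.

We claim that if $\psi\notin\mc C_0$ is invariant under $\mathrm O(L_p)$, then $\Delta_p\psi\notin\mc C_0$. If not, the line spanned by $\psi$ in $\mc C/\mc C_0$ is stable under $\mathrm O(L_p)$ and $\gamma_p$. The first group is a maximal compact subgroup and does not contain $\gamma_p$. So together they generate an open non-compact group, which contains $G'_p$ by a theorem of Tits \cite{pr}. As $G'_p$ is perfect, it acts trivially on the line. Then $h\mapsto h\psi-\psi$ is a homomorphism from $G'_p$ to $\mc C_0$, and so is zero. This gives $\psi\in\mc C_0$, a contradiction.

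Applying the claim one prime at a time, we find that $\prod\Delta_p\,\phi$ is non-zero at some $g$. Put $L'=gL$, and transport the local data by $g$.

\emph{Choice of $S$.} This part applies to any $L'$ with $L'^*/L'$ cyclic. For primitive $v\in L'^*$, the lattice $S=L'\cap v^\perp$ has determinant $(v,v)\det L'$. Consider
\[
\mc L=\{v\in L'^*: v\in\Z_pv_p+p^8L'^*_p\ \text{ for all }p\in\Sigma\},\qquad
Q'(v)=\frac{(v,v)\det L'}{\prod_{\mathrm{(I)}}p\prod_{\mathrm{(II)}}p^2}.
\]
The form $Q'$ is integral on $\mc L$, with determinant $M^{O(1)}$. It represents a unit at every prime: at $p\in\Sigma$ through $v_p$, and elsewhere because $L'_p$ has a unimodular summand of rank $m$.

By reduction theory and the Chinese remainder theorem, there are independent $v_1,v_2\in\mc L$ with values of size $M^{O(1)}$ such that $Q'(v_1)$ is prime to $MQ'(v_2)$. Then $Q'$ restricts to a primitive binary form on $\Z v_1+\Z Mv_2$, of discriminant divisible by $M$. A primitive positive binary form of discriminant $D$ represents a prime $d\nmid D$ with $d\ll|D|^{694}$ \cite[Theorem~1.2]{tz}. So $Q'(v)=d$ for some $v\in\mc L$ and some prime $d\nmid M$ with $d\le M^{O(1)}$. Replacing $M$ by $Md$ and repeating gives $R$ such primes. Each $v$ is primitive in $L'^*$, so $\det S$ is as stated. Also $\mu_d\ne0$, because $L'_d$ is unimodular and $S_d$ is not.

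Finally let $p\in\Sigma$. Some unit multiple $v'$ of $v$ satisfies $Q(v')=Q(v_p)$ and $v'\equiv v_p\bmod p^6L'_p$. The product of the reflections in $v'+v_p$ and in $v_p$ maps $v_p$ to $v'$, and is congruent to $1$ modulo $p^2$ on $L'_p$. So it fixes both $L'_p$ and $\gamma_pL'_p$. Conjugating by it, we may assume that $v_p$ is proportional to $v$, without changing any of the lattices involved. The coefficient in the statement is then $(\prod\Delta_p\,\phi)(g)\ne0$.
\end{proof}

\begin{lem}\label{primes}
(a) Assume $(\mathrm H_\epsilon)$, and write $D_0=q_0D'$. There is a set $\mc Q$ of primes, consisting of the unramified primes with a given Frobenius class in a Galois number field $\Omega_0$, such that for each $q\in\mc Q$ the hypothesis $(\mathrm H_\epsilon)$ holds with $q$ and $qD'$ in place of $q_0$ and $D_0$.

(b) Let $\ell>2k$. Suppose that some active fundamental genus, of discriminant prime to $\ell$, is non-split at some prime. Then $(\mathrm H_+)$ and $(\mathrm H_-)$ hold.
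\end{lem}

\begin{proof}
In both cases let the given genus have discriminant $D_0=q_0D'$ and be non-split at $q_0$. Apply Proposition~\ref{index} with one prime $p_0\nmid2\ell D_0$ and $\Delta_{p_0}=1-\gamma_{p_0}$. We obtain $g=h_\mu-h_{\gamma_{p_0}\mu}$, of level $N_0=\det S=p_0d$, with $c(g,D_0)\ne0$ in $\F$.

Let $D$ be odd, square-free and prime to $N_0$, with $c(\langle t\rangle g,D)\ne0$ for some $t$. Then there is an active fundamental genus of discriminant $D$. It contains $S$, so it is non-split exactly at the $p\mid D$ with $\leg p{N_0}=-1$. In particular $\leg{q_0}{N_0}=-1$.

(a) Let $\Omega_0$ be the compositum of $\Q(\zeta_{4\ell N_0D'})$ and the field cut out by $\mathbf t$. If $q$ has the same Frobenius class as $q_0$, then $T_q=T_{q_0}$ and $q\equiv q_0\bmod\ell N_0$. So $c(g,qD')=c(g,D_0)\ne0$, as required.

(b) Let $f$ be any form mod $\ell$ of weight $\kappa$ on $\Gamma(N_0)$, with $c(f,j)\ne0$ for some $j$ prime to $N_0\ell$. We claim that for either sign $\epsilon'$, there are a $t$ and infinitely many primes $p$ with
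\[
\leg p{N_0}=\leg j{N_0},\qquad\leg p\ell=\epsilon',\qquad c(\langle t\rangle f,p)\ne0 .
\]
Let $f'$ be the part of $f$ supported on the class $j\bmod N_0$. Since $0<\kappa<(\ell-1)/2$, the form $\theta^if'$ has filtration $\kappa+i(\ell+1)$ for $i\le(\ell+1)/2$. So $\theta f'\ne\pm\theta^{(\ell+1)/2}f'$. Hence $c(f,j')\ne0$ for some $j'\equiv j\bmod N_0$ with $\leg{j'}\ell=\epsilon'$. By \eqref{trace}, $T_{j'}$ is a linear combination of operators $\langle t\rangle\mathbf t(\sigma)$, where the class of $\sigma$ mod $N_0\ell$ is $j'$ times a square. The claim follows from the Chebotarev theorem.

Apply the claim to $T_{D'}g$, with $j=q_0$ and $\epsilon'=1$, to get a prime $q$ and some $t$. Apply it again to $T_{qD'}\langle t\rangle g$, with $j=1$ and either sign, to get a prime $q'$. The resulting genus has discriminant $qq'D'$ and is non-split at $q$.
\end{proof}

\subsection{Theta components with large image}

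\begin{prop}\label{construct}
Assume $(\mathrm H_\epsilon)$. Let $D_1$ be odd, square-free, prime to $\ell$, and divisible by some $q\in\mc Q$. Let $r\ge13$ be a prime factor of $q+1$ other than $\ell$, and let $R\ge1$. Then there are $R$ distinct primes $d\le D_1^{C(R)}$ with $d\nmid2\ell D_1$, and for each of them a large set $\mc U$ of level $N=D_1d$ and weight $\kappa+\ell-1$, with the following properties.
\begin{itemize}
\item[(a)] If $c(g,j)\ne0$ for some $g\in\Ub$, then there is an active genus of discriminant $D_1j$.
\item[(b)] For some sign $\epsilon_d$, each unit class $b\bmod N\ell$ with $\leg{D_1b}\ell=\epsilon$ and $\leg bd=\epsilon_d$ contains such a $j$.
\item[(c)] Each residual representation is tame at the primes dividing $N$, and is projectively ramified at $d$. Its size satisfies $s\equiv\pm1\bmod r$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Phi^\epsilon$ be the reduction of $\Phi$, followed by restriction to the terms with $\leg D\ell=\epsilon$. The restriction is the operator $\frac12(\theta^{\ell-1}\pm\theta^{(\ell-1)/2})$. So $\Phi^\epsilon$ is again equivariant, with values in weight $\kappa+\ell^2-1$.

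\emph{Step 1: an active genus with $D_1\mid D$.} Start with the genus of discriminant $qD'$ from Lemma~\ref{primes}(a). Apply Proposition~\ref{index} at the primes $p\mid D_1$. Use kind (II) with $\gamma_p=-1$ if $p\mid qD'$, and kind (I) with $\Delta_p=1+\gamma_p$ otherwise. We obtain $S$, $\mu$, $\xi$, with level $N'\le D_1^{O(1)}$.

Let $\mu'$ be $\mu$ with its components of kind (I) replaced by $0$. By (W1), $e_0$ generates the even part of $\F[A_p]$ at these primes. The kernel of $\Phi^\epsilon$ is a submodule not containing $\prod\Delta_p\,e_\mu$. Therefore
\[
g=\Phi^\epsilon\Bigl(\prod_{\mathrm{(II)}}\Delta_p\,e_{\mu'}\Bigr)\ne0 .
\]

Let $p$ be of kind (I). The exponents of $g$ lie in $\Z_p$, and the Iwahori subgroup of $\SL_2(\Z_p)$ acts on $g$ through the quadratic character of the torus. Suppose all exponents lay in $p\Z_p$. Then $g$ would be fixed by the upper unipotent matrices over $p^{-1}\Z_p$ and the lower ones over $p\Z_p$. These generate a conjugate of $\SL_2(\Z_p)$ containing the torus, which is impossible. So deleting the exponents in $p\Z_p$ leaves a non-zero form.

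This deletion commutes with the group actions at the other primes, so we can perform it for all $p$ of kind (I) in turn. The result is a non-zero form on $\Gamma(N'^2)$. By Sturm's bound it has a non-zero coefficient at some $0<\xi_1\le D_1^{O(1)}$.

Put $L_1=L(S,\mu',\xi_1)$. Its genus is active, because that coefficient is a signed sum of values of $a$ on the genus, with as many plus as minus signs. By construction, each $p\mid D_1$ divides $D(L_1)$ exactly once, $\leg{D(L_1)}\ell=\epsilon$, and $D(L_1)\le D_1^{O(1)}$. At every other prime either $S$ or $L_1$ is unimodular, so $L_1^*/L_1$ is cyclic. Finally $\xi_1/\xi\in1+q\Z_q$, so $L_1$ is isometric at $q$ to the original lattice. In particular it is non-split at $q$.

\emph{Step 2: the set $\mc U$.} Apply Proposition~\ref{index} to $L_1$, with data of kind (II) at all $p\mid D_1$.
\begin{itemize}
\item At $q$, take the plane anisotropic and $\gamma_q$ of order $r$.
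\item At $p\ne q$, choose the plane so that $4$ divides $|\mathrm{SO}(A_p)|=p\pm1$, and take $\gamma_p=-1$.
\end{itemize}
For each of the $R$ primes $d$ we obtain a new $S$, with $\det S=D_1^2d$. Put $\Delta=\prod\Delta_p$ and
\[
\mc U=\{E_{\ell-1}\Phi(\Delta e_\mu):\mu\in A\},
\]
where $E_{\ell-1}\equiv1\bmod\ell$ is the Eisenstein series. The index $j$ corresponds to $D=D_1j$, which gives (a).

A character $\eta$ of $\mathrm{SO}(A_p)$ occurs in the image of $\Delta_p$ only if $\eta(\gamma_p)\ne1$. Its order is then divisible by $r$ if $p=q$. It is divisible by $4$ if $p\ne q$, since $-1$ is a square in $\mathrm{SO}(A_p)$.

\emph{Step 3: proof of (b).} The module $\Phi^\epsilon(\Delta\F[A])$ is non-zero. By (W1) and (W2), each of its composition factors contains the unipotent character belonging to any unit $b\bmod N$ in the right square class mod $d$. As $\ell\nmid N$, the module contains a non-zero form $g'$ supported on $j\equiv b\bmod N$.

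Suppose also that $\leg{D_1b}\ell=\epsilon$. The part of $g'$ supported on $j\equiv b\bmod\ell$ is $-\sum_{i=1}^{\ell-1}b^{-i}\theta^ig'$. Its component of weight $\kappa$ mod $\ell-1$ is $-2g'$, so it is non-zero.

\emph{Step 4: largeness and (c).} Eisenstein series contain no cuspidal representation of $\SL_2(\F_q)$, so $\mc U$ consists of cusp forms. Up to a twist by a character mod $N$, each eigensystem of its Hecke module comes from a cuspidal automorphic representation $\pi$ whose vectors of full level $p$ contain, for every $p\mid N$, one of the types in (W1) and (W2) above. So $\pi_p$ is a tame principal series or a depth-zero supercuspidal representation.

By local-global compatibility \cite{ca86}, inertia at $p$ acts through two tame characters whose ratio has the same order as $\eta$. In the projective image of a residual representation $\rb$, inertia at $p$ is therefore cyclic. Its order is divisible by $r$ at $q$, divisible by $4$ at the other $p\mid D_1$, and equal to $2$ at $d$.

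Since $q\equiv-1\bmod r$, Frobenius at $q$ inverts an element of order $r$. So the decomposition group at $q$ is non-abelian, and $\rb$ is irreducible. By Dickson's classification, the projective image is dihedral, $\PSL_2(\F_s)$ or $\PGL_2(\F_s)$. In the last two cases $s\equiv\pm1\bmod r$, as required.

Suppose it is dihedral, and let $K_0$ be the quadratic field fixed by the rotations. Cyclic subgroups of order greater than $2$ consist of rotations, so $K_0$ is unramified outside $d\ell$. Thus $K_0\subset\Q(\sqrt{d^*},\sqrt{\ell^*})$. Now $\leg{\ell^*}q=\leg q\ell=1$. Also, writing $S_q=U'\perp P$ with $P$ the plane,
\[
d^*\,(D_1/q)^2=(-1)^{m/2}q^{-2}\det S=\bigl((-1)^{(m-2)/2}\det U'\bigr)\cdot\bigl(-q^{-2}\det P\bigr)
\]
up to squares of $q$-adic units. The first factor is a non-square because $L_1$ is non-split at $q$. The second is a non-square because the plane is anisotropic. So $\leg{d^*}q=1$, and $q$ splits in $K_0$. The decomposition group at $q$ then consists of rotations, a contradiction.
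\end{proof}

\subsection{Quantitative results: Siegel modular forms}

We first need a fact of Erd\H os type about gaps between prime factors. Put $w=\log\log\log x$ and $W=\exp(e^{w/2})$, and fix $B\ge1$. Call $q\in\mc Q$ \emph{useful} if $q+1$ has a prime factor $r\ge e^{2w}=(\log\log x)^2$. Call $D_1$ a \emph{head} of $D$ if $D_1\le W$ is square-free and divisible by a useful prime, and $D/D_1$ is a $D_1^B$-rough integer.

\begin{lem}\label{head}
All but $o(x)$ of the square-free $D\le x$ have a head.
\end{lem}

\begin{proof}
The product of the primes up to $W^B$ is $x^{o(1)}$. Up to an error $o(1)$, we may therefore treat the events $p\mid D$ for these primes as independent, with probabilities $1/p$.

The sum of $1/q$ over $q\in\mc Q\cap[e^{w^2},e^{w^4}]$ tends to infinity. By Rankin's trick, the primes that are not useful contribute
\[
\ll e^{-w/2}\prod_{p<e^{2w}}\bigl(1-p^{-1+1/(2w)}\bigr)^{-1}\ll e^{-w/2}w^{O(1)}=o(1).
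\]
So almost every $D$ has a useful prime factor below $e^{w^4}$.

Put $Y_i=\exp(w^{4+i})$ for $0\le i\le I=\lfloor w/(4\log w)\rfloor$. The mean of $\sum_{p\mid D,\,p\le Y}\log p$ is $\log Y+O(1)$. By Markov's inequality, outside an event of probability $O(IB/w)=o(1)$, the prime factors of $D$ up to $Y_{i-1}^{3B}$ have product at most $Y_i$ for every $i\ge1$.

Consider the event that the prime factors in $(Y_{i-1}^{3B},Y_i]$ have product at most $Y_i^2$, and that there is none in $(Y_i,Y_i^{3B}]$. It has probability $\gg1/B$, and these events are independent for $1\le i\le I$. So one of them occurs with probability $1-o(1)$. The product of the prime factors of $D$ up to $Y_i$ is then at most $Y_i^3\le W$, and is a head.
\end{proof}

\begin{thm}\label{main}
Let $F$ be a Siegel modular form of level one and odd degree $n\ge5$, with integral coefficients, and let $\fl$ lie above $\ell\ge5$. Assume $(\mathrm H_\epsilon)$. Let $\mc D$ be the set of odd square-free $D$ with $\leg D\ell=\epsilon$ that are discriminants of active genera.

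(a) For some $C$, we have $\#\{D\in\mc D: D\le x\}\gg x\exp(-(\log\log\log x)^C)$.

(b) Under GRH, $\mc D$ contains all but $o(x)$ of the odd square-free $D\le x$ with $\leg D\ell=\epsilon$.
\end{thm}

\begin{proof}
(a) The integer $\prod_{1\le i\le2w}(\ell^i-1)$ has logarithm $O(w^2)$. So there is a prime $13\le r\ll w^2$ which does not divide it and is unramified in $\Omega_0$.

Apply Weiss's bound for the least prime in a Chebotarev class \cite[Theorem~1.1]{tz} to $\Omega_0(\zeta_r)$. This field is abelian, with conductors of norm $r^{O(1)}$, over the fixed field in $\Omega_0$ of one element of the class defining $\mc Q$. We obtain $q\in\mc Q$ with $q\equiv-1\bmod r$ and $q\le r^{O(1)}$.

Proposition~\ref{construct}, with $D_1=q$ and $R=1$, gives a large $\mc U$ of level $N\le w^{O(1)}$. Each size $s$ is a power of $\ell$ with $r\mid s^2-1$, so $s>\ell^w>\log\log x$. Now apply Proposition~\ref{elluncond} with $y=x/q$.

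(b) Fix $\delta$ and $R$, and then $B>C(R)+2$. Discard the $D\le x$ with $P^+(D)\le x^\delta$; their density tends to $0$ with $\delta$. By Lemma~\ref{head}, we may also discard those without a head.

Of two heads of an integer, the smaller is a head of the larger. Conversely, a head of a head is a head. So an integer with a head has exactly one \emph{minimal} head, meaning one with no head other than itself. As $D_1$ runs over the minimal heads, the sets $\{D_1E\le x: E\text{ is }D_1^B\text{-rough}\}$ are thus disjoint. By the sieve of Eratosthenes,
\begin{equation}\label{disjoint}
\sum_{D_1\ \mathrm{minimal}}\frac{x}{D_1\log(D_1^B)}\ll x ,
\end{equation}
with an absolute implied constant.

Fix a minimal head $D_1$ prime to $2\ell$. Apply Proposition~\ref{construct} with a useful $q\mid D_1$ and $r=P^+(q+1)$. The resulting sets $\mc U_1,\dots,\mc U_R$ satisfy the hypotheses of Proposition~\ref{ellgrh}, with $Z=D_1^B\le W^B\le(\log x)^{1/4}$, $y=x/D_1$ and $\epsilon_0=\epsilon\leg{D_1}\ell$. If $\leg{D_1E}\ell=\epsilon$ and the square-free integer $D_1E$ is not in $\mc D$, then all their $E$-th coefficients vanish, by Proposition~\ref{construct}(a).

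Summing over $D_1$ with \eqref{disjoint}, the number of remaining exceptions is
\[
\ll_\ell x\left(\Bigl(\frac9{10}\Bigr)^R+\frac{R(C(R)+1)}B+o(1)\right).
\]
Let $x\to\infty$, then $B\to\infty$, then $R\to\infty$ and $\delta\to0$.
\end{proof}

It remains to verify the hypothesis for cusp forms.

\begin{cor}\label{cusp}
Let $F\ne0$ be a cusp form of level one, odd degree $n\ge5$ and weight $k\ge(n+3)/2$, with integral coefficients. If $n\equiv7\bmod8$, assume that $a(L)\ne0$ for some fundamental $L$ which is non-split at some prime. Then for all but finitely many $\fl$, the bound \eqref{new1} holds, and under GRH so does \eqref{new2}.
\end{cor}

\begin{proof}
We work in characteristic zero. By Lemma~\ref{primes}(b) and Theorem~\ref{main}, it suffices to find a fundamental genus, non-split somewhere, on which $a$ is not constant.

By \cite[Theorem~1.1]{bd22}, $a(L)\ne0$ for some fundamental $L$, of discriminant $D$ say. The second half of the proof of Proposition~\ref{index} gives $L=L(S,\mu,\xi)$ with $\det S=d$ a prime not dividing $6D$. Then $L$ is non-split exactly at the $p\mid D$ with $\leg pd=-1$.

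We first arrange that $L$ is non-split somewhere. If $n\equiv\pm3\bmod8$, Milgram's formula $\sum_{\nu\in A}e(Q(\nu))=\sqrt d\,e(m/8)$ gives $\leg Dd=-1$, so this is automatic.

If $n\equiv1\bmod8$, then $d\equiv1\bmod4$, so no newform of $d$-power level has complex multiplication. As $\kappa\ge2$, the operator $T_q$ is invertible on $S_\kappa(\Gamma(d))$ for a set of primes $q$ of density one \cite[Th\'eor\`eme~15]{se81}. Choose one with $\leg qd=-1$ and $q\nmid2D$, and put $f=T_{qD}h_\mu$. The linear form $T\mapsto c(Tf,1)$ is non-zero on the Hecke algebra, since $c(T_q^{-1}f,1)=a(L)$. By the Chebotarev theorem and \eqref{trace} for $\lambda$-adic representations, $c(\langle t\rangle f,q')\ne0$ for some $t$ and infinitely many primes $q'$. This gives a non-zero coefficient of discriminant $qq'D$, at a lattice that is non-split at $q$.

So let $a(L)\ne0$, with $L$ fundamental of discriminant $q_0D'$ and non-split at $q_0$. Write $L$ as above in two ways, with distinct primes $d,d'$ and theta components $h,h'$. Let $q\equiv q_0\bmod dd'$ be a prime not dividing $2D'$. Then $c(h,qD')$ and $c(h',qD')$ are values of $a$ at fundamental lattices with the same discriminant and the same non-split primes, $q$ among them. These lattices lie in one genus.

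Suppose $a$ is constant on each of these genera. Put $K=\Q(\zeta_{dd'})$. By the Chebotarev theorem we get an identity
\[
\sum_ic_i\tr\rho_i(\sigma)=\sum_jc'_j\tr\rho'_j(\sigma)\qquad(\sigma\in\Fr_{q_0}G_K),
\]
where $\rho_i$ and $\rho'_j$ are the $\lambda$-adic representations of the newforms occurring in $h$ and $h'$, for some $\lambda\nmid q_0dd'$. Both sides equal $a(L)\ne0$ at $\Fr_{q_0}$.

A form with complex multiplication contributes nothing, because its field is $\Q(\sqrt{d^*})$ or $\Q(\sqrt{d'^*})$, and $q_0$ is inert in both. The other representations remain irreducible on $G_K$ \cite{ri}. By linear independence of matrix coefficients, some $\rho_i$ and $\rho'_j$ are isomorphic on $G_K$, and hence projectively isomorphic on $G_\Q$. But $\rho_i$ is projectively ramified at $d$, as in Step~4 above, while $\rho'_j$ is unramified there. This contradiction completes the proof.
\end{proof}

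\begin{rmk}\label{limits}
The condition $n\ge5$ enters in Step~4 of Proposition~\ref{construct}. It lets $S_q$ contain an anisotropic plane while $q$ splits in $\Q(\sqrt{d^*})$; for $n=3$ there is no summand $U'$, and dihedral images cannot be excluded in this way. For even $n$ the theta components have half-integral weight, and section~\ref{ellsec} does not apply. The essential use of GRH is Lemma~\ref{ihara}, in particular \eqref{small}, for which we know no unconditional substitute.
\end{rmk}

\end{document}
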